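\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diver}{div}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{so}(n)}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\I}{\mathcal I}
\newcommand{\bt}{\mathbf t}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
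\newcommand{\one}{\mathbf1}
\title{Centered products and quadratic mixing\\of Kac's walk on $\mathrm{SO}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Jiang's theorem that Kac's walk on $\SO(n)$ mixes in
$O(n^2)$ steps, in Wasserstein distance and in total variation. The proof also
yields a stronger contraction. For every fixed $c\in(1,2]$, a block of
$\lceil c\binom n2\rceil$ steps has Wasserstein-$2$ Lipschitz coefficient
$O(n^{-1/2}\log^3n)$; the earlier bound was $2n^{-1/200}$ for $c=2$. We keep
Jiang's divergence-free coupling of the angles, but replace the resolvent that
drives it by an explicit average of products of centered rank-one operators.
These products are nearly orthogonal, and a single second-moment inequality
bounds the residual, the size of the angle correction, and its dependence on the
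individual angles. The same bounds give the passage to total variation. Beyond
textbook facts, we use only the spectral gap of the walk and the
Golden--Thompson inequality.
\end{abstract}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction and results}\label{sec:intro}
Let $n\ge5$ and $N=\binom n2$. One step of Kac's walk on $\SO(n)$ picks one of
the $N$ coordinate planes uniformly at random and multiplies on the left by a
rotation of that plane through a uniform angle. Write $P_n$ for its kernel and
$\pi_n$ for Haar probability. The inner product $\ip xy=\Tr(x^Ty)$ on $\g$
defines a bi-invariant Riemannian distance $d$, with Wasserstein distances $W_1$
and $W_2$. Total variation is normalized to take values in $[0,1]$. The
Lipschitz coefficient of $m$ steps is
\[
 \kappa_n(m)=\sup_{x\ne y}\frac{W_2(P_n^m(x,\cdot),P_n^m(y,\cdot))}{d(x,y)}.
\]

\begin{theorem}\label{thm:main}
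Fix $c\in(1,2]$ and $A>0$, and put $m=\lceil cN\rceil$. There is a constant
$C$, depending only on $c$, such that for all sufficiently large $n$,
\begin{align}
 \kappa_n(m)&\le Cn^{-1/2}\log^3n,\label{eq:main-kappa}\\
 \sup_xW_2(P_n^{jm}(x,\cdot),\pi_n)&\le n^{-A}
   \qquad\text{for }j=\lfloor2A\rfloor+2,\label{eq:main-W}\\
 \sup_x\norm{P_n^{jm}(x,\cdot)-\pi_n}_{\TV}&\le n^{-A}
   \qquad\text{for }j=\lceil6A\rceil+27.\label{eq:main-TV}
\end{align}
The bound~\eqref{eq:main-W} remains true for $W_1$, and with $d$ replaced by
the Hilbert--Schmidt chord distance.
\end{theorem}

Taking $c=2$ gives $\kappa_n(2N)\le2n^{-1/200}\le n^{-1/300}$ for large $n$,
Wasserstein error $n^{-A}$ after $O_A(N)$ steps, and total-variation error
$n^{-5}$ after $114N$ steps. In particular both mixing times are $O(n^2)$ at
any fixed accuracy. Thus Theorem~\ref{thm:main} contains the main theorem of
Jiang~\cite[Theorem~1.1]{Jiang26}.

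Let $t_{\TV}^{(n)}(\epsilon)$ be the first time at which the worst-start
total-variation distance is at most $\epsilon$. The next statement appears
in~\cite{Jiang26} with the constant $26600$.

\begin{corollary}[Pre-cutoff]\label{cor:precutoff}
For fixed $\epsilon\in(0,1)$ and all sufficiently large $n$, we have
$N\le t_{\TV}^{(n)}(\epsilon)\le29N$.
\end{corollary}

\subsection{Why centered products are useful}
Changing the $s$th angle of a block moves its endpoint in a unit direction
$w_s\in\g$. To couple two walks whose starting points differ in the direction
$h$, one looks for angle corrections $u_s$ with $\sum_su_sw_s\approx h$.
Jiang observed that averaging each $u_s$ over the $s$th angle produces a
divergence-free field, and hence an exact coupling. This averaging is cheap if
$\sum_s\E(\partial_su_s)^2$ is small. In~\cite{Jiang26} the correction is built
from a resolvent of $\sum_sw_sw_s^*$, and most of that paper is devoted to the
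estimates that this choice requires.

We choose the correction differently. The operator $Z_s=I-Nw_sw_s^*$ has mean
zero, and it changes a vector only by a multiple of $w_s$. So for any times
$t_1,\dots,t_k$, in any order, $h-Z_{t_1}\cdots Z_{t_k}h$ is a linear
combination of the $w_s$. For well-separated times, the vector
$Z_{t_1}\cdots Z_{t_k}h$ has mean square about $N^k\norm h^2$. There are about
$m^k$ tuples, and the corresponding vectors are nearly orthogonal. Their
average therefore has mean square about $(N/m)^k\norm h^2$, which is tiny as
soon as $m/N>1$ and $k$ is large.

Differentiating in the $s$th angle inserts the operator $[w_s,\cdot\,]$ into
the product. This operator kills $w_s$, and its squared Hilbert--Schmidt norm
is only $n-2$. The same near-orthogonality then gains a factor of roughly
$n/N$, which is the required derivative bound.

\subsection{A reading map and the four estimates}
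Section~\ref{sec:history} describes earlier work and what we take from it.
Section~\ref{sec:elementary} fixes notation. Section~\ref{sec:comparison} uses
the spectral gap to make distant $w_s$ independent. The near-orthogonality
inequality is proved in Section~\ref{sec:products} and applied in
Section~\ref{sec:correction}. Sections~\ref{sec:coupling} and~\ref{sec:tv}
deduce the Wasserstein and total-variation bounds. With
$k=\lceil\log^2n\rceil$ and a number $\lambda$ tending to $1/c$, the estimates
for a unit vector $h$ are as follows.
\begin{center}
\small
\begin{tabular}{ll}
\toprule
Quantity & Bound on its mean square\\
\midrule
Residual $h-\sum_su_sw_s$ & $2\lambda^k$\\
Angle correction $(u_s)_s$ & $C$\\
Own-angle derivatives $(\partial_su_s)_s$ & $Ck/n$\\
Endpoint error caused by averaging the $u_s$ & $Ck^3/n$\\
\bottomrule
\end{tabular}
\end{center}

\section{Historical background and related work}\label{sec:history}
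\subsection{From the spectral gap to quadratic mixing}
The walk originates in Kac's model of a gas~\cite{Kac}, and its matrix version
was proposed as a sampler by Hastings~\cite{Hastings}. Diaconis and
Saloff-Coste~\cite{DSC} gave the first quantitative bounds. The spectral gap was
found by Carlen--Carvalho--Loss~\cite{CCL} and Maslen~\cite{Maslen}, after
Janvresse~\cite{Janvresse} had determined its order on the sphere. In
Wasserstein distance, Oliveira~\cite{Oliveira} proved an $O(n^2\log n)$ bound,
improving on Pak--Sidenko~\cite{PakSidenko}. In total variation, a polynomial
bound of Jiang~\cite{Jiang17} was lowered by Pillai and Smith to
$O(n^4\log n)$~\cite{PS18} and then to $O(n^2\log n)$~\cite{PS26}.

A preprint of Liu~\cite{Liu26} announced the order $n^2$, using expansions of
logarithmic degree and a diagrammatic analysis; according to~\cite{Jiang26} it
was withdrawn. Jiang~\cite{Jiang26} then obtained the $O(n^2)$ bound in both
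distances. That is the closest work to ours, and the simplest earlier proof we
know. No result of either preprint is used below.

\subsection{Borrowed ideas and the new step}
Several parts of our framework come from~\cite{Jiang26}: the averaging of each
component over its own angle, the resulting measure-preserving flow, the use of
the circle Poincar\'e inequality together with a Golden--Thompson norm bound,
and the replacement of short stretches of the walk by Haar rotations. The
two-stage route to total variation is that of~\cite{PS18,PS26}, carried out
by integration by parts as in~\cite{Jiang26}. Using an adjugate in place of an
inverse is a familiar device in Malliavin calculus.

That the walk looks Haar to low-degree polynomials long before it mixes is the
subject of~\cite{PSV26}. Turning a spectral gap into a \emph{relative} error
bound, as in Lemma~\ref{lem:comparison}, is standard for approximate
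designs~\cite{BHH}. Averages of products of centered rank-one matrices over
distinct indices are degenerate $U$-statistics. For independent samples they
are used to expand an inverse Gram matrix in the theory of higher-order
influence functions; see~\cite{RLTV,LiuLi}. Oliveira's coupling corresponds, in
our notation, to the single time-ordered product of the projections
$I-w_sw_s^*$, that is, to a randomized Kaczmarz iteration~\cite{SV}.

The new step is to use such a $U$-statistic as the angle correction, and to
bound it and its derivatives by Proposition~\ref{prop:products}. This replaces
the characteristic flow, the partial-trace recursions, the Wick calculations,
the rational approximation and the amplification over many blocks
in~\cite{Jiang26}.

\section{Directions, covariances, and elementary estimates}\label{sec:elementary}
From now on $c$ is fixed, $m=\lceil cN\rceil\le2N$, and $n$ is large. Constants
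$C$ depend only on $c$. We write $\norm\cdot$ for the norm on $\g$ and for the
operator norm, and $|\cdot|$ for the Euclidean norm on $\mathbb R^n$ or
$\mathbb R^m$. For $x,y\in\g$, the operator $xy^*$ sends $z$ to $\ip yz\,x$.

We quote two classical results. The first is the Golden--Thompson
inequality~\cite{Golden,Thompson}: $\Tr e^{X+Y}\le\Tr(e^Xe^Y)$ for symmetric
matrices $X,Y$. The second is that $P_n$ has spectral gap
$(n+2)/(2n(n-1))\ge1/(2n)$ on $L^2(\pi_n)$~\cite[Section~6]{CCL}. Since $P_n$
is an average of orthogonal projections, its spectrum is nonnegative, and so
\begin{equation}\label{eq:gap}
 \norm{P_n^t(f-\pi_n(f))}_{L^2(\pi_n)}\le e^{-t/(2n)}\norm f_{L^2(\pi_n)}.
\end{equation}

\subsection{The endpoint map}
The matrices $a_{ij}=(E_{ij}-E_{ji})/\sqrt2$, $i<j$, form an orthonormal basis
of $\g$. Step $s$ is $R_s=\exp(\theta_sa_{e_s})$, where the plane $e_s$ is
uniform and $\theta_s$ is uniform on $\mathbb T=\mathbb R/2\sqrt2\pi\mathbb Z$,
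all independently. Put $F_s=R_s\cdots R_1$ and $F=F_m$, so that the walk from
$x$ ends at $Fx$. Define
\[
 w_s=F_{s-1}^{-1}a_{e_s}F_{s-1},\qquad L_s=[w_s,\cdot\,],\qquad
 Jz=\sum_{s=1}^mz_sw_s,\qquad B=JJ^*=\sum_{s=1}^mw_sw_s^*.
\]
With $\partial_s=\partial/\partial\theta_s$ we have $\partial_sF_t=F_tw_s$ for
$t\ge s$. Hence
\begin{equation}\label{eq:derivatives}
 F^{-1}\partial_sF=w_s,\qquad \partial_sw_t=-\one_{\{t>s\}}L_sw_t.
\end{equation}
The operator $L_s$ is skew-adjoint and orthogonally conjugate to
$[a_{12},\cdot\,]$. The latter exchanges $a_{1l}$ and $a_{2l}$, up to factors
$\pm1/\sqrt2$, for each $l\ge3$, and kills the other basis vectors. Therefore
\begin{equation}\label{eq:L}
 L_sw_s=0,\qquad \norm{L_s}\le1,\qquad \norm{L_s}_{\HS}^2=n-2.
\end{equation}
Finally $\norm{w_s}=1$, and averaging over $e_s$ gives
\begin{equation}\label{eq:isotropy}
 \E[w_sw_s^*\mid\text{steps before }s]=I/N.
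\end{equation}

\begin{lemma}\label{lem:tail}
For every $\rho>0$, $\PP\{\norm B>\rho\}\le e^4Ne^{-\rho}$.
\end{lemma}
\begin{proof}
Let $B_s=\sum_{t\le s}w_tw_t^*$. Since $e^{w_sw_s^*}=I+(e-1)w_sw_s^*$,
Golden--Thompson and~\eqref{eq:isotropy} give
$\E\Tr e^{B_s}\le(1+(e-1)/N)\,\E\Tr e^{B_{s-1}}$. Thus
$\E e^{\norm B}\le Ne^{2(e-1)}$, and Markov's inequality applies.
\end{proof}

\subsection{Moments of a Haar direction}
Let $y$ be a bounded random element of $\g$ whose law is invariant under
conjugation by $\SO(n)$. The eigenspaces of $\E yy^*$ are then invariant, and
the adjoint representation is irreducible for $n\ge5$. So $\E yy^*$ is scalar:
\begin{equation}\label{eq:schur}
 \E\ip yh^2=\norm h^2\,\E\norm y^2/N\qquad(h\in\g).
\end{equation}
A \emph{Haar direction} is a random vector distributed as $U^{-1}a_{12}U$, with
$U$ Haar.

\begin{lemma}\label{lem:haar}
For a Haar direction $w$ and deterministic $x,y\in\g$,
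\[
 \E ww^*=I/N,\qquad \E\ip wx^2\ip wy^2\le9\norm x^2\norm y^2/N^2.
\]
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:schur}. For the second, by
Cauchy--Schwarz we may take $y=x$. Write $w=(pq^T-qp^T)/\sqrt2$ for a uniform
orthonormal pair $p,q\in\mathbb R^n$, so that $\ip wx=-\sqrt2\,q\cdot xp$.
A uniform unit vector $v\in\mathbb R^l$ satisfies
$\E(v\cdot z)^4=3|z|^4/(l(l+2))$. Apply this first to $q$ in the space
$p^\perp$, which contains $xp$. Then apply it to $p$ and each row of $x$, which
gives $\E|xp|^4\le3\norm x^4/(n(n+2))$ by Minkowski's inequality. The result is
\[
 \E\ip wx^4=\frac{12\,\E|xp|^4}{(n-1)(n+1)}
 \le\frac{36\norm x^4}{(n-1)(n+1)n(n+2)}\le\frac{9\norm x^4}{N^2}.\qedhere
\]
\end{proof}

\section{Comparison with independent windows}\label{sec:comparison}
Set
\[
 k=\lceil\log^2n\rceil,\qquad g=\lceil n^{5/4}\rceil,\qquad
 r=\lceil n^{3/2}\rceil,\qquad K=\Big\lfloor\frac m{g+r}\Big\rfloor.
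\]
Cut the first $K(g+r)$ steps into $K$ periods. Each period is a \emph{gap} of
$g$ steps followed by a \emph{window} of $r$ steps. Let $\I$ be the set of
times that lie in a window, so $|\I|=Kr$. Since $g=o(r)$, $k=o(K)$ and
$r=o(N)$,
\begin{equation}\label{eq:lambda}
 \lambda:=\frac{N+6k\sqrt N}{(K-k)r}\longrightarrow\frac1c<1.
\end{equation}
For large $n$, therefore, $|\I|\ge N$, the series
$\sum_j(j+1)\lambda^{j/2}$ is at most $C$, and $\lambda^k$ is smaller than any
fixed power of $1/n$.

Let $G_i$ be the product of the rotations in the $i$th gap. The vectors
$(w_s)_{s\in\I}$ are functions of $G_1,\dots,G_K$ and of the steps in the
windows. Write $\tP$ and $\tE$ for the model in which the $G_i$ are replaced by
independent Haar rotations, with the $w_s$ given by the same functions.

\begin{lemma}\label{lem:comparison}
If $p$ is a nonnegative polynomial of degree at most $4k$ in the entries of
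$(w_s)_{s\in\I}$, then $\E p\le2\,\tE p$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the space of functions on $\SO(n)$ given by polynomials of
degree at most $8k$ in the entries. It is invariant under translations and
under $P_n$, and its dimension is $\Delta\le(n^2+1)^{8k}$. For an orthonormal
basis $(\phi_l)$ of $\mathcal V\subset L^2(\pi_n)$, the function
$\sum_l\phi_l^2$ does not depend on the basis. It is thus translation
invariant, and equals its mean $\Delta$. Hence
$\norm\phi_\infty\le\sqrt\Delta\,\norm\phi_2$ on $\mathcal V$.

If $q\in\mathcal V$ is nonnegative, then
$\norm q_2^2\le\norm q_\infty\pi_n(q)$, so
$\norm q_2\le\sqrt\Delta\,\pi_n(q)$. By~\eqref{eq:gap},
\[
 \E q(G_i)-\pi_n(q)\le\norm{P_n^g(q-\pi_n(q))}_\infty
 \le\Delta e^{-g/(2n)}\pi_n(q)\le\frac{\pi_n(q)}{2K},
\]
where the last step uses $\log(K\Delta)=O(\log^3n)$ and $g/n\ge n^{1/4}$.

Each $w_s$ has degree at most two in $G_i$, because $G_i^{-1}=G_i^T$. With all
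other inputs fixed, $p$ is therefore a nonnegative element of $\mathcal V$ as
a function of $G_i$. Replacing the $K$ gaps one at a time costs a total factor
$(1+1/(2K))^K\le2$.
\end{proof}

\begin{lemma}\label{lem:windows}
Under $\tP$ the following hold.
\begin{enumerate}
\item[(a)] The families of vectors $w_s$ belonging to different windows are
independent.
\item[(b)] Each $w_s$, $s\in\I$, is a Haar direction, and the joint law of
$(w_s)_{s\in\I}$ is invariant under simultaneous conjugation.
\item[(c)] If $t<s$ lie in the same window, then $\tE[w_sw_s^*\mid w_t]=I/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_i$ be the product of all rotations up to the end of the $i$th gap. It is
$G_i$ times a function of the earlier gaps and windows. Conditionally on all
window steps, $H_1,\dots,H_K$ are thus independent and Haar; in particular they
are independent of those steps. For $s$ in the $i$th window,
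$w_s=H_i^{-1}\widehat w_sH_i$, where $\widehat w_s$ is a conjugate of $a_{e_s}$
depending only on the steps in that window. This proves (a) and (b). Part (c)
follows by averaging over $e_s$, as in~\eqref{eq:isotropy}.
\end{proof}

\section{Near-orthogonality of centered products}\label{sec:products}
For $s\in\I$ put
\[
 Z_s=I-Nw_sw_s^*,
\]
a self-adjoint operator of norm at most $N$. Call a tuple or a set of times in
$\I$ \emph{admissible} if its entries lie in pairwise different windows. For an
operator $Q$ on $\g$ with $\norm Q\le1$, define
\[
 \nu(Q)=\min\{N,\,9\norm Q_{\HS}^2\}+6k\sqrt N.
\]

\begin{lemma}\label{lem:one-factor}
Let $S$ be an admissible set with $|S|\le k$, and let $Q$ be deterministic with
$\norm Q\le1$. For $s\in S$, let $x_s\in\g$ be a bounded measurable function of
$(w_t)_{t\in S\setminus\{s\}}$. Then
\[
 \tE\,\Big\lVert\sum_{s\in S}QZ_sx_s\Big\rVert^2
 \le\nu(Q)\sum_{s\in S}\tE\norm{x_s}^2.
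\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:windows}, the $w_s$ with $s\in S$ are independent Haar
directions. Put $\sigma_s^2=\tE\norm{x_s}^2$ and $\alpha_s=N\ip{w_s}{x_s}$.
Then $Z_sx_s=x_s-\alpha_sw_s$ and $\tE\alpha_s^2=N\sigma_s^2$.

Consider a diagonal term. Given $x_s$, the vector $\alpha_sQw_s$ has mean
$Qx_s$. Its variance is at most its second moment, so
\[
 \tE\norm{QZ_sx_s}^2\le\tE\big[\alpha_s^2\norm{Qw_s}^2\big]
 \le\min\{N,\,9\norm Q_{\HS}^2\}\,\sigma_s^2.
\]
The first bound in the minimum uses $\norm{Qw_s}\le1$. The second is
Lemma~\ref{lem:haar}, applied to each term of
$\norm{Qw_s}^2=\sum_{i<j}\ip{w_s}{Q^*a_{ij}}^2$.

For $s\ne t$, the product $\ip{QZ_sx_s}{QZ_tx_t}$ equals
\[
 \ip{Qx_s}{Qx_t}-\alpha_s\ip{Qw_s}{Qx_t}-\alpha_t\ip{Qx_s}{Qw_t}
 +\alpha_s\alpha_t\ip{w_s}{Q^*Qw_t}.
\]
By Cauchy--Schwarz, the first three terms have total expectation at most
$(1+2\sqrt N)\sigma_s\sigma_t$. For the fourth, note that $w_s$ is independent
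of the pair $(x_s,w_t)$. Lemma~\ref{lem:haar} gives
\[
 \tE\big[\alpha_s^2\ip{w_s}{Q^*Qw_t}^2\big]\le9\sigma_s^2,
\]
so the fourth term has expectation at most $3\sigma_s\cdot\sqrt N\sigma_t$.
Each off-diagonal term thus contributes at most $6\sqrt N\sigma_s\sigma_t$, and
$\sum_{s\ne t}\sigma_s\sigma_t\le k\sum_s\sigma_s^2$.
\end{proof}

\begin{proposition}\label{prop:products}
Let $0\le j\le k$. Let $x\in\g$, operators $Q_1,\dots,Q_j$ of norm at most one,
and real numbers $b_{\bt}$ indexed by the admissible tuples
$\bt=(t_1,\dots,t_j)$ all be deterministic. Then
\begin{equation}\label{eq:products}
 \tE\,\Big\lVert\sum_{\bt}b_{\bt}\,Q_1Z_{t_1}Q_2Z_{t_2}\cdots Q_jZ_{t_j}x\Big\rVert^2
 \le\nu(Q_1)\cdots\nu(Q_j)\,\norm x^2\sum_{\bt}b_{\bt}^2.
\end{equation}
\end{proposition}
\begin{proof}
For an admissible set $S$ of size $j$, let $X_S$ be the part of the sum coming
from the orderings of $S$. We claim that $\tE\ip{X_S}{X_{S'}}=0$ for
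$S\ne S'$. Let $s$ be the largest element of the symmetric difference, say
$s\in S$. If $S'$ has an element $t$ in the window of $s$, then $t\notin S$,
and so $t<s$. Condition on all the other windows, and on $w_t$ if $t$ exists.
Then $X_{S'}$ is fixed and $X_S$ is a linear function of $Z_s$. The conditional
mean of $Z_s$ is zero by Lemma~\ref{lem:windows}, which proves the claim.

It remains to prove~\eqref{eq:products} when $b$ is supported on the orderings
of a single set $S$. We use induction on $j$, the case $j=0$ being trivial.
Group the orderings by their first entry:
\[
 X_S=\sum_{s\in S}Q_1Z_sx_s,\qquad
 x_s=\sum_{\bt:\,t_1=s}b_{\bt}\,Q_2Z_{t_2}\cdots Q_jZ_{t_j}x.
\]
The vector $x_s$ depends only on $(w_t)_{t\in S\setminus\{s\}}$. Apply
Lemma~\ref{lem:one-factor}, and then the induction hypothesis to each $x_s$.
\end{proof}

\section{The angle correction and its individual-angle influence}\label{sec:correction}
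Let $M$ be the average of $Z_{t_1}\cdots Z_{t_k}$ over all admissible
$k$-tuples. For $s\in\I$ and $0\le j<k$, let $M_j^s$ be the average of
$Z_{t_1}\cdots Z_{t_j}$ over the admissible $j$-tuples that avoid the window of
$s$; thus $M_0^s=I$. Reversing the tuples shows that $M_j^s$ is self-adjoint.
For $h\in\g$ define $u\in\mathbb R^m$ by
\begin{equation}\label{eq:u}
 u_s=\frac N{|\I|}\sum_{j=0}^{k-1}\ip{w_s}{M_j^sh}\quad(s\in\I),
 \qquad u_s=0\quad(s\notin\I).
\end{equation}
This is linear in $h$ and smooth in the angles, and $|u_s|\le kN^k\norm h$.

\begin{proposition}\label{prop:correction}
For the walk itself, and every $h\in\g$,
\begin{align}
 \E\norm{h-Ju}^2&\le2\lambda^k\norm h^2,\label{eq:residual}\\
 \E|u|^2&\le C\norm h^2,\label{eq:size}\\
 \sum_s\E(\partial_su_s)^2&\le Ckn^{-1}\norm h^2.\label{eq:influence}
\end{align}
\end{proposition}
\begin{proof}
Take $\norm h=1$. Telescoping gives
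\[
 h-Z_{t_1}\cdots Z_{t_k}h
 =N\sum_{i=1}^k\ip{w_{t_i}}{Z_{t_{i+1}}\cdots Z_{t_k}h}\,w_{t_i}.
\]
For a uniform admissible $k$-tuple, $t_i$ is uniform on $\I$. Given $t_i=s$,
the tuple $(t_{i+1},\dots,t_k)$ is uniform among the admissible tuples that
avoid the window of $s$. Averaging the identity therefore shows that
$h-Ju=Mh$.

By~\eqref{eq:derivatives} and the skew-adjointness of $L_s$,
\begin{equation}\label{eq:dZ}
 \partial_sw_s=0,\qquad \partial_sZ_t=\one_{\{t>s\}}(Z_tL_s-L_sZ_t).
\end{equation}
So $Mh$, $u_s$ and $\partial_su_s$ are polynomials of degree at most $2k$ in
$(w_t)_{t\in\I}$. By Lemma~\ref{lem:comparison}, it suffices to bound the
second moments of these polynomials under $\tP$, at the cost of a factor two.

\paragraph{The residual and the size.}
Each of our averages over $j$-tuples has at least $((K-k)r)^j$ terms. Its
coefficients thus satisfy $\sum b_{\bt}^2\le((K-k)r)^{-j}$. Since
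$\nu(I)=N+6k\sqrt N$, Proposition~\ref{prop:products} and the
definition~\eqref{eq:lambda} give
\[
 \tE\norm{Mh}^2\le\lambda^k,\qquad \tE\norm{M_j^sh}^2\le\lambda^j.
\]
The first bound proves~\eqref{eq:residual}. Under $\tP$ the Haar direction
$w_s$ is independent of $M_j^s$, so $\tE\ip{w_s}{M_j^sh}^2\le\lambda^j/N$.
Minkowski's inequality now yields
$\tE|u|^2\le(N/|\I|)(\sum_j\lambda^{j/2})^2\le C$, which
proves~\eqref{eq:size}.

\paragraph{The own-angle derivative.}
Put $y_j^s=(\partial_sM_j^s)w_s$. As $M_j^s$ is self-adjoint and
$\partial_sw_s=0$,
\[
 \partial_su_s=\frac N{|\I|}\sum_{j=1}^{k-1}\ip{y_j^s}h.
\]
By~\eqref{eq:dZ} and the product rule, $y_j^s$ is a sum of $2j$ expressions.
Each is an average of
\[
 \pm\one_{\{t_i>s\}}\,Z_{t_1}\cdots Z_{t_l}\,L_s\,Z_{t_{l+1}}\cdots Z_{t_j}w_s
\]
over the tuples defining $M_j^s$, for fixed $i$ and fixed $l\in\{i-1,i\}$. The
expression with $l=j$ vanishes because $L_sw_s=0$. In every other one, $L_s$
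stands immediately to the left of a factor $Z$.

Condition on $w_s$. This fixes $L_s$ and does not change the law of the windows
used by the tuples. Proposition~\ref{prop:products} then applies with $x=w_s$,
$Q_{l+1}=L_s$, and all the other $Q$'s equal to $I$. By~\eqref{eq:L},
\[
 \frac{\nu(L_s)}{\nu(I)}\le\frac{9n+6k\sqrt N}N\le\frac{Ck}n,
 \qquad\text{and hence}\qquad
 \tE\norm{y_j^s}^2\le(2j)^2\,\frac{Ck}n\,\lambda^j.
\]
Conjugating all the $w_t$ by one rotation conjugates $y_j^s$ by that rotation.
By Lemma~\ref{lem:windows}(b) and~\eqref{eq:schur}, it follows that
$\tE\ip{y_j^s}h^2=\tE\norm{y_j^s}^2/N$. Minkowski's inequality gives
\[
 \sum_{s\in\I}\tE(\partial_su_s)^2
 \le\frac N{|\I|}\cdot\frac{Ck}n\Big(\sum_j2j\lambda^{j/2}\Big)^2
 \le\frac{Ck}n.\qedhere
\]
\end{proof}

\section{The law-preserving coupling}\label{sec:coupling}
\subsection{Averaging over each angle}
Following~\cite{Jiang26}, let $\bar u_s$ be the average of $u_s$ over
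$\theta_s$, with the planes and all other angles held fixed.

\begin{lemma}\label{lem:repair}
For every $h\in\g$, $\E\norm{h-J\bar u}^2\le Ck^3n^{-1}\norm h^2$.
\end{lemma}
\begin{proof}
Take $\norm h=1$. A smooth function on $\mathbb T$ has variance at most twice
the mean square of its derivative, by Parseval's identity.
So~\eqref{eq:influence} gives $\E|u-\bar u|^2\le Ck/n$. On the event
$\norm B\le k^2$ we have $\norm{J(u-\bar u)}^2\le k^2|u-\bar u|^2$. Off that
event we use the deterministic bound $\norm{J(u-\bar u)}\le2mkN^k$. By
Lemma~\ref{lem:tail},
\[
 \E\norm{J(u-\bar u)}^2\le\frac{Ck^3}n+(2mkN^k)^2e^4Ne^{-k^2}.
\]
The last term is $\exp(O(k\log n)-k^2)$, which is negligible since
$k\ge\log^2n$. Combine this with~\eqref{eq:residual}.
\end{proof}

\subsection{Following a geodesic}
Given $x,y\in\SO(n)$, choose $h\in\g$ with $y=e^hx$ and $\norm h=d(x,y)$. For
each fixed sequence of planes, $\bar u$ is a smooth vector field on
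$\mathbb T^m$. It is divergence free, because $\partial_s\bar u_s=0$ for every
$s$. The flow $\Phi_\tau$ of $-\bar u$ therefore preserves the uniform law on
$\mathbb T^m$. Consider the random path
\[
 \gamma(\tau)=F(\Phi_\tau\theta)\,e^{\tau h}x,\qquad0\le\tau\le1.
\]
Its endpoints $F(\theta)x$ and $F(\Phi_1\theta)y$ have laws $P_n^m(x,\cdot)$
and $P_n^m(y,\cdot)$. By~\eqref{eq:derivatives}, its velocity is
$F\,(h-J\bar u)\,e^{\tau h}x$, with $F$, $J$ and $\bar u$ evaluated at
$\Phi_\tau\theta$. The metric is bi-invariant and $\Phi_\tau\theta$ is uniform,
so
\[
 \E\,d(\gamma(0),\gamma(1))^2\le\int_0^1\E\norm{\gamma'(\tau)}^2\,d\tau
 =\E\norm{h-J\bar u}^2\le\frac{Ck^3}n\,d(x,y)^2.
\]
This proves~\eqref{eq:main-kappa}.

The flow is continuous in $h$, and $h$ can be chosen as a Borel function of
$(x,y)$. We may thus repeat the coupling block after block, starting one copy
from $x$ and the other from $\pi_n$. Every rotation has a logarithm with planar
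angles in $[-\pi,\pi]$, so the diameter of $\SO(n)$ is at most $\pi\sqrt n$.
For each fixed $j$ we obtain
\begin{equation}\label{eq:iterate}
 \sup_xW_2(P_n^{jm}(x,\cdot),\pi_n)\le\pi\sqrt n\,(Ck^3/n)^{j/2}
 =n^{(1-j)/2+o(1)}.
\end{equation}
Since $\lfloor2A\rfloor+2>2A+1$, this proves~\eqref{eq:main-W}. The variants
follow because $W_1\le W_2$ and the chord distance is at most $d$.

\section{Total variation with one more block}\label{sec:tv}
For $0<\eta\le1$ put $T=(B+\eta I)^{-1}$.

\subsection{An integration-by-parts bound}
\begin{lemma}\label{lem:smoothing}
For all $x,y\in\SO(n)$,
\[
 \norm{P_n^m(x,\cdot)-P_n^m(y,\cdot)}_{\TV}
 \le\eta\,\E\Tr T+3n^6\eta^{-2}d(x,y).
\]
\end{lemma}
\begin{proof}
Write $y=e^hx$ with $\norm h=d(x,y)$. The operator $D=BT=I-\eta T$ is
symmetric, with eigenvalues $\delta_1,\dots,\delta_N\in[0,1]$. Let $\adj D$ be
its adjugate, which has norm at most one, and set
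\[
 \chi=\det D,\qquad V=J^*\,T\,(\adj D)\,h.
\]
Both are smooth on all of $\mathbb T^m$, even where $B$ is singular. Moreover
\[
 JV=D(\adj D)h=\chi h,\qquad
 0\le1-\chi\le\sum_l(1-\delta_l)=\eta\Tr T.
\]

We bound the divergence of $V$ crudely. By~\eqref{eq:derivatives}
and~\eqref{eq:L}, $\norm{\partial_sB}\le2m$. Hence
$\norm{\partial_sT}\le2m\eta^{-2}$ and $\norm{\partial_sD}\le2m\eta^{-1}$. In
an orthonormal eigenbasis of $D$, the derivative of $\adj$ in a direction $H$
has entries
\[
 -H_{ab}\prod_{l\ne a,b}\delta_l\quad\text{at }(a,b),\ a\ne b,\qquad
 \sum_{b\ne a}H_{bb}\prod_{l\ne a,b}\delta_l\quad\text{at }(a,a).
\]
Its off-diagonal and diagonal parts each have norm at most $N\norm H$. Since
$V_s=\ip{w_s}{T(\adj D)h}$ and $\partial_sw_s=0$,
\[
 |\diver V|\le m\big(2m\eta^{-2}+4Nm\eta^{-2}\big)\norm h
 \le3n^6\eta^{-2}\norm h.
\]

Let $f:\SO(n)\to[0,1]$ be smooth. From $JV=\chi h$ and~\eqref{eq:derivatives},
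\[
 \chi\,\frac d{d\tau}f(Fe^{\tau h}x)
 =\sum_sV_s\,\partial_s\big[f(Fe^{\tau h}x)\big].
\]
Integrate by parts on $\mathbb T^m$, average over the planes, and integrate
over $\tau\in[0,1]$. This gives
\[
 \big|\E\big[\chi\,(f(Fy)-f(Fx))\big]\big|\le3n^6\eta^{-2}\norm h.
\]
Removing the weight $\chi$ changes the left side by at most $\E(1-\chi)$. The
supremum of $|\E f(Fy)-\E f(Fx)|$ over such $f$ is the total-variation
distance.
\end{proof}

\subsection{Completion of the proof}
The convex function $z\mapsto\norm{h-Jz}^2+\eta|z|^2$ on $\mathbb R^m$ is
minimized at $z=J^*Th$, where its value is $\eta\ip h{Th}$. Compare with $z=u$,
use~\eqref{eq:residual} and~\eqref{eq:size}, and sum over an orthonormal basis
of vectors $h$. We find
\[
 \eta\,\E\Tr T\le N(2\lambda^k+C\eta).
\]
Now integrate Lemma~\ref{lem:smoothing} against an optimal coupling of a
probability measure $\mu$ with the stationary law $\pi_n$:
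\[
 \norm{\mu P_n^m-\pi_n}_{\TV}
 \le N(2\lambda^k+C\eta)+3n^6\eta^{-2}W_2(\mu,\pi_n).
\]
Take $\eta=n^{-A-3}$ and $\mu=P_n^{jm}(x,\cdot)$ with $j=\lceil6A\rceil+26$.
The first term is $O(n^{-A-1})$. By~\eqref{eq:iterate}, the second is at most
\[
 3n^{2A+12}\,n^{-3A-25/2+o(1)}=n^{-A-1/2+o(1)},
\]
uniformly in $x$. This proves~\eqref{eq:main-TV} and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Pre-cutoff and quantitative scope}\label{sec:scope}
\begin{proof}[Proof of Corollary~\ref{cor:precutoff}]
Apply~\eqref{eq:main-TV} with $c=1.01$ and $A=1/6$. The distance is at most
$n^{-1/6}$ at time $28\lceil1.01N\rceil$, and this time is at most $29N$ for
large $n$. For the lower bound, the law at a time $t<N$ is carried by finitely
many smooth images of $\mathbb T^t$. These are Haar-null in the $N$-dimensional
group, so the distance at that time equals one.
\end{proof}

The corollary leaves open whether the walk has cutoff. The contraction
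\eqref{eq:main-kappa} already holds just above the dimension $N$, but our
passage to total variation uses several blocks. We have not optimized the
number of blocks or the power of the logarithm. As in~\cite{Jiang26}, the
results are asymptotic, and we do not compute how large $n$ must be. The Haar
rotations of Section~\ref{sec:comparison} serve only to bound expectations:
each block of the coupling consists of exactly $m$ steps of the walk.

\end{document}
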